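\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathsf H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sym}{\mathrm S}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Closed orbits and quadratic commutation relations]
{Closed orbits and flatness of quadratic commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Deformation quantization; quadratic Poisson structures; Koszul
algebras; Artin--Schelter regular algebras; geometric invariant theory}

\begin{abstract}
We prove that a quadratic algebra on four generators which is close to the
polynomial algebra, and has the same dimension in degree three, has the
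same dimension in all degrees and is a noetherian, Koszul, Artin--Schelter
regular domain. Thus, in four variables, Drinfeld's flatness theorem for
formal deformations holds on an actual neighbourhood, which may be taken
Zariski open. On the components through the polynomial algebra we find the
optimal radius. For more generators we prove a partial result.
\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}
Drinfeld \cite{Dr} showed that a formal deformation of the relations
$x_ix_j=x_jx_i$ is flat as soon as it is flat in degree three. For
deformations with numerical parameters, his argument gives a neighbourhood
of the commutative relations for each degree separately. Whether one
neighbourhood serves for all degrees is the question that we call
\emph{Drinfeld's problem}; see \cite{Dr,K2} and \cite[Chapter~6]{PP} for
the setting. In general families of quadratic algebras the Koszul property
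is not open, so the answer must depend on the special nature of the
polynomial algebra. Here we solve the problem for four generators.

For three generators the answer is positive by the work of Artin, Tate and
Van den Bergh \cite{ATV1}. For four generators the closest earlier result
is due to Pym \cite{Py}. He combined Kontsevich's formality theorem
\cite{K1} with the classification of foliations of degree two by Cerveau
and Lins Neto \cite{CLN} to show that the Calabi--Yau deformations form six
families, and he described the generic member of each. We take from him the
use of these two results. Drinfeld's problem also concerns all the special
members, which accumulate at the polynomial algebra, as well as the
algebras that are not Calabi--Yau. We reach them, without listing them, by
passing to closed orbits of the linear group.

\subsection{Drinfeld's problem}\label{ss-problem}
Let $V$ be a complex vector space of dimension $n$. We regard $\wedge^2V$
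and $\Sym^2V$ as subspaces of $V\otimes V$. The spaces of relations near
$\wedge^2V$ are graphs, so they are parametrized by
$\HH=\mathrm{Hom}(\wedge^2V,\Sym^2V)$. We set
\[
A_\phi=\mathrm T(V)/\langle\omega-\phi(\omega):\ \omega\in\wedge^2V\rangle,
\qquad
\QQ_n=\left\{\phi\in\HH:\ \dim(A_\phi)_3\geq\tbinom{n+2}3\right\}.
\]
Then $A_0=\Sym(V)$, and $\QQ_n$ is a closed subvariety of $\HH$. Near $0$,
the inequality defining it can only hold as an equality. Let $\QQ_n^\circ$
be the union of the irreducible components of $\QQ_n$ that contain $0$.

We call $\phi$ \emph{regular} if $A_\phi$ is Koszul, Artin--Schelter
regular, and has Hilbert series $(1-t)^{-n}$. The problem is to decide
whether all points of $\QQ_n$ near $0$ are regular. To measure distances we
fix a Hermitian inner product on $V$, and write $\|\phi\|$ for the operator
norm.

\begin{Thm}\label{t-main}
Let $n=4$.
\begin{itemize}
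\item[$i)$] If $\phi\in\QQ_4^\circ$ and $\|\phi\|<1$, then $\phi$ is
regular and $A_\phi$ is a noetherian domain.
\item[$ii)$] The same conclusion holds for all $\phi$ in a Zariski open
neighbourhood of $0$ in $\QQ_4$.
\end{itemize}
\end{Thm}

\begin{Exa}
Take an orthonormal basis $x_0,\dots,x_3$, impose
$x_0x_1-x_1x_0=c\,(x_0x_1+x_1x_0)$, and let the other pairs commute. This
is a line in $\QQ_4^\circ$, on which $\|\phi\|=|c|$. At $c=1$ we have
$x_1x_0=0$. Hence the radius in Theorem~\ref{t-main} is optimal.
\end{Exa}

\subsection{Closed orbits}\label{ss-orbits}
The group $G=\mathrm{GL}(V)$ acts linearly on $\HH$ and preserves $\QQ_n$.
To a partition $\nu$ of $n$ with parts in $\{1,3,4\}$ we attach, in
Section~\ref{s-standard}, a linear subspace $\HH_\nu\subset\HH$ of
\emph{standard relations}. The generators are divided into blocks according
to $\nu$; the relations within a block are of Sklyanin's type, and distinct
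blocks commute up to scalars. Let
\[
Z_\nu=\{\phi\in\HH:\ \overline{G\phi}\cap\HH_\nu\neq\emptyset\}.
\]

\begin{Thm}\label{t-all}
Let $n$ be arbitrary and let $\nu$ be as above. The set $Z_\nu$ is Zariski
closed. There is a $G$-invariant polynomial $F_\nu$ on $\HH$, with
$F_\nu(0)=1$, such that $\phi\in\QQ_n\cap Z_\nu$ is regular whenever
$\|\phi\|<1$ or $F_\nu(\phi)\neq0$. If at most one part of $\nu$ exceeds
$1$, then for these $\phi$ the algebra $A_\phi$ is a noetherian domain.
\end{Thm}

For instance, this solves Drinfeld's problem on the whole of any component
of $\QQ_n$ whose general member degenerates, under $G$, to a skew
polynomial algebra in $\HH$. Families of deformations of skew polynomial
algebras are constructed in \cite{MPS}. In four variables,
Theorem~\ref{t-all} covers everything near the origin.

\begin{Thm}\label{t-cover}
We have $\QQ_4^\circ\subset Z_{(1,1,1,1)}\cup Z_{(3,1)}\cup Z_{(4)}$.
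\end{Thm}

We first prove the corresponding statement for quadratic Poisson brackets.
It passes to algebras because Kontsevich's formula commutes with $G$, and
therefore acts on invariant polynomials.

\subsection{More than four generators}
We do not solve Drinfeld's problem for $n\geq5$. Proposition~\ref{p-lift}
and Lemma~\ref{l-norm} reduce it, for every $n$, to points with closed
orbit. We do not know these orbits, and our standard relations do not
include the higher elliptic algebras of Feigin and Odesskii \cite{OF}.

\subsection{Organization of the paper}
Section~\ref{s-notation} collects the conventions and the results that we
quote on quadratic algebras and invariant theory. The standard relations
are studied in Section~\ref{s-standard}, and Theorem~\ref{t-all} is proved
in Section~\ref{s-degen}. Section~\ref{s-poisson} treats Poisson brackets
in four variables. We quantize in Section~\ref{s-quant}, where
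Theorems~\ref{t-cover} and~\ref{t-main} are proved.

\section{Notation and conventions}\label{s-notation}
We write $[u,v]=uv-vu$ and $[u,v]_+=uv+vu$, and $\mathrm i=\sqrt{-1}$. A
triple $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. We denote by
$U\subset G$ the unitary group. Scalar matrices act trivially on $\HH$.

An element $\pi\in\HH$ also defines a biderivation of $\Sym(V)$: for
$u,v\in V$, the bracket $\{u,v\}$ is the image of $\pi([u,v])$ in
$\Sym(V)$. The Jacobi identity defines a closed $G$-stable cone
$\PP_n\subset\HH$.

For $\phi\in\HH[\![t]\!]$ we define the graded $\C[\![t]\!]$-algebra
$A_\phi$ by the same formula as before. Such an \emph{arc} lies in a closed
subset of $\HH$ if it satisfies the equations of that subset.

\begin{Thm}[Drinfeld \cite{Dr}; see also \cite{DS,PP}]\label{t-drinfeld}
Let $\phi\in\HH[\![t]\!]$. If $A_{\phi(0)}$ is Koszul and $(A_\phi)_3$ is a
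free $\C[\![t]\!]$-module, then every $(A_\phi)_m$ is free.
\end{Thm}

The hypotheses hold if the arc lies in $\QQ_n$ and $\phi(0)$ is regular.
Indeed, $(A_\phi)_3$ then has $\binom{n+2}3$ generators and rank at least
$\binom{n+2}3$. We also use that a Koszul algebra of finite global
dimension satisfies the Artin--Schelter Gorenstein condition if and only if
its quadratic dual is Frobenius \cite{Sm}.

Let $p\colon\HH\to\HH/\!\!/G=\mathrm{Spec}\,\C[\HH]^G$ be the quotient map.
Each fibre of $p$ contains exactly one closed orbit, which lies in the
closure of every orbit of the fibre. For a one-parameter subgroup $\lambda$
of $G$, let $P(\lambda)$ be the parabolic subgroup of those $g$ for which
$\lambda(t)g\lambda(t)^{-1}$ has a limit as $t\to0$.

\begin{Thm}\label{t-git}
Let $\phi\in\HH$.
\begin{itemize}
\item[$i)$] \emph{(Kempf \cite{Ke})} There is a one-parameter subgroup
$\lambda$ such that $\lim_{t\to0}\lambda(t)\phi$ exists and has closed
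orbit, and such that $P(\lambda)$ contains the stabilizer $G_\phi$.
\item[$ii)$] \emph{(Kempf--Ness \cite{KN})} If the Hilbert--Schmidt norm
attains its minimum on $G\phi$, then $G\phi$ is closed.
\end{itemize}
\end{Thm}

\section{Standard relations}\label{s-standard}
In this Section we define the spaces $\HH_\nu$ as spaces of invariants, and
we determine enough of their regular points.

\subsection{Three groups}\label{ss-groups}
For $d=1,3,4$ we define $H_d\subset\mathrm{GL}_d(\C)$, generated by the
scalars and by a finite group of unitary monomial matrices. We set
$H_1=\C^*$. The group $H_3$ acts on the basis $x_1,x_2,x_3$, and is
generated by the scalars, the cyclic permutation, and
$x_m\mapsto e^{2\pi\mathrm im/3}x_m$. The group $H_4$ acts on
$x_0,\dots,x_3$. It is generated by the scalars, the group $\Sigma$ of
diagonal matrices with entries $\pm1$ and determinant $1$, and the three
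maps
\[
g_i\colon(x_0,x_i,x_j,x_k)\longmapsto(x_i,\ \mathrm ix_0,\ \mathrm ix_k,\ -x_j).
\]
These are the usual symmetries of the Sklyanin algebras. In each case the
diagonal matrices of the finite group distinguish the coordinate lines, and
the group permutes these lines transitively. Hence the representations are
irreducible.

Given $\nu=(\nu_1,\dots,\nu_m)$, we choose an orthogonal decomposition
$V=\bigoplus V_r$, with $\dim V_r=\nu_r$, and orthonormal bases of the
blocks $V_r$. We put $H_\nu=\prod H_{\nu_r}\subset G$, and define $\HH_\nu$
to be the subspace of $\HH$ fixed by $H_\nu$. An element of $\HH$ is called
\emph{toric} if it is fixed by a maximal torus of $G$, that is, if it is
conjugate to an element of $\HH_{(1,\dots,1)}$.

\begin{Lem}\label{l-form}
The elements of $\HH_\nu$ are given by the following relations, with
arbitrary complex coefficients. For $r<s$,
\begin{equation}\label{eq-cross}
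[u,v]=c_{rs}[u,v]_+,\qquad u\in V_r,\ v\in V_s.
\end{equation}
On a block of dimension three,
\begin{equation}\label{eq-three}
[x_i,x_j]=a[x_i,x_j]_++b\,x_k^2.
\end{equation}
On a block of dimension four,
\begin{equation}\label{eq-four}
[x_0,x_i]=a_i[x_j,x_k]_+,\qquad[x_j,x_k]=a_i[x_0,x_i]_+.
\end{equation}
The operator norm is the largest of the numbers $|c_{rs}|$,
$(|a|^2+|b|^2/2)^{1/2}$ and $|a_i|$, taken over all blocks.
\end{Lem}
\begin{proof}
Invariance under the scalars of each block forces $\phi$ to map
$\wedge^2V_r$ to $\Sym^2V_r$, and the copy of $V_r\otimes V_s$ in
$\wedge^2V$ to the copy in $\Sym^2V$. Schur's Lemma gives \eqref{eq-cross}.
For $H_3$, the diagonal generator shows that $\phi([x_i,x_j])$ is a
combination of $[x_i,x_j]_+$ and $x_k^2$, and the cyclic permutation gives
\eqref{eq-three}.

For $H_4$, invariance under $\Sigma$ means that $\phi([x_0,x_i])$ and
$\phi([x_j,x_k])$ are combinations of $[x_0,x_i]_+$ and $[x_j,x_k]_+$. The
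map $g_1$ multiplies $[x_0,x_1]$ and $[x_2,x_3]_+$ by $-\mathrm i$, and
multiplies $[x_2,x_3]$ and $[x_0,x_1]_+$ by $\mathrm i$. It acts on the
remaining tensors by
\[
\begin{aligned}
\big([x_0,x_2],[x_3,x_1]_+\big)&\mapsto-\mathrm i\big([x_3,x_1],[x_0,x_2]_+\big),\\
\big([x_3,x_1],[x_0,x_2]_+\big)&\mapsto\mathrm i\big([x_0,x_2],[x_3,x_1]_+\big),\\
\big([x_0,x_3],[x_1,x_2]_+\big)&\leftrightarrow-\big([x_1,x_2],[x_0,x_3]_+\big).
\end{aligned}
\]
These formulas and their cyclic permutations give \eqref{eq-four}. Finally,
the commutators of basis vectors are orthogonal and have orthogonal images,
whence the value of the norm.
\end{proof}

\subsection{Blocks of dimension four}
The equation in the next Lemma is Sklyanin's condition. We include the
computation because we need its necessity for all values of the parameters.

\begin{Lem}\label{l-cubic}
The algebra with relations \eqref{eq-four} has dimension $20$ in degree
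three if
\begin{equation}\label{eq-skl}
a_1^2+a_2^2+a_3^2+a_1^2a_2^2a_3^2=0,
\end{equation}
and dimension $16$ otherwise.
\end{Lem}
\begin{proof}
Put $r_i=[x_0,x_i]-a_i[x_j,x_k]_+$ and $s_i=[x_j,x_k]-a_i[x_0,x_i]_+$. The
space of cubic tensors is the sum of four eigenspaces of $\Sigma$, each of
dimension $16$, and $H_4$ permutes them transitively. It is enough to treat
the one that contains $x_0^3$. There the relations are spanned by the
twelve elements
\[
[x_i,r_i],\quad[x_i,s_i]_+,\qquad[x_i,r_i]_+,\quad[x_i,s_i].
\]
Consider the involution that reverses words and changes the sign of $x_0$.
The first six elements are odd and the last six are even, so their ranks
may be computed separately.

The odd elements are independent. Indeed, the six tensors $[x_i,[x_0,x_i]]$
and $[x_i,[x_0,x_i]_+]_+$ are independent. Looking at the words that
contain $x_0$, we see that a linear relation cannot involve any
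$[x_i,r_i]$. Looking at the other words, we get a relation among the three
tensors $[x_i,[x_j,x_k]]_+$, and these are independent too.

For the even elements, put $u_i=[x_i,[x_j,x_k]_+]_+$. The six tensors $u_i$
and $[x_0,x_i^2]$ are independent, and $[x_i,[x_j,x_k]]=u_k-u_j$. Therefore
\[
[x_i,r_i]_+=[x_0,x_i^2]-a_iu_i,\qquad
[x_i,s_i]-a_i[x_i,r_i]_+=a_i^2u_i-u_j+u_k.
\]
The quotient of the eigenspace by the relations thus has dimension
$7-\mathrm{rk}\,M$, where
\[
M=\begin{pmatrix}a_1^2&-1&1\\1&a_2^2&-1\\-1&1&a_3^2\end{pmatrix}.
\]
The determinant of $M$ is the left-hand side of \eqref{eq-skl}. The rank is
at least two, since $1-a_2^2$ and $1+a_2^2$ are both minors.
\end{proof}

\begin{Lem}\label{l-toric}
Suppose that $a_1=0$ and $a_2^2+a_3^2=0$ in \eqref{eq-four}. Then the block
is toric. In a suitable basis its relations are of the form
\eqref{eq-cross}, with coefficients in $\{0,a_3,-a_3\}$.
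\end{Lem}
\begin{proof}
We may assume $a_2\neq0$. Define operators on $\langle x_0,x_1\rangle$ and
$\langle x_2,x_3\rangle$ by
\[
Px_0=x_1,\quad Px_1=(a_3/a_2)x_0,\qquad P'x_2=a_2x_3,\quad P'x_3=a_3x_2.
\]
The relations say that $[x_0,x_1]=[x_2,x_3]=0$ and $[u,v]=[Pu,P'v]_+$ for
$u$, $v$ in these two planes. Since $P^2=a_3/a_2$ and $P'^2=a_2a_3$ are
nonzero scalars, both operators are diagonalizable, and the products of
their eigenvalues are $\pm a_3$.
\end{proof}

\subsection{Regularity}
We quote two results. In each, the conclusion is that the algebra is a
noetherian, Koszul, Artin--Schelter regular domain with the Hilbert series
of a polynomial algebra.
\begin{itemize}
\item[$a)$] \cite{ATV1,ATV2} The algebra with relations
$\alpha x_ix_j+\beta x_jx_i+\gamma x_k^2=0$, provided that
$\alpha\beta\neq0$ and that $\alpha^3$, $\beta^3$, $\gamma^3$ are not all
equal.
\item[$b)$] \cite{SS} The algebra with relations
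$[x_0,x_i]=\alpha_i[x_j,x_k]_+$ and $[x_j,x_k]=[x_0,x_i]_+$, provided that
$\alpha_1+\alpha_2+\alpha_3+\alpha_1\alpha_2\alpha_3=0$ and
$\alpha_i\notin\{0,1,-1\}$ for all $i$.
\end{itemize}

\begin{Def}
Let $B_\nu\subset\HH_\nu$ be the closed subset on which at least one of the
following holds: some $c_{rs}^2=1$; some block \eqref{eq-three} has $a^2=1$
or $(a-1)^3=(a+1)^3=b^3$; some block \eqref{eq-four} has $a_i^4=1$ for some
$i$.
\end{Def}

\begin{Prop}\label{p-standard}
Every element of $B_\nu$ has norm at least $1$. Every
$\phi\in\QQ_n\cap\HH_\nu$ outside $B_\nu$ is regular; if at most one part
of $\nu$ exceeds $1$, then $A_\phi$ is also a noetherian domain.
\end{Prop}
\begin{proof}
If $(a-1)^3=(a+1)^3=b^3$, then $a^2=-1/3$ and $|b|^2=|a+1|^2=4/3$, so that
$|a|^2+|b|^2/2=1$. The other cases of the first claim are immediate from
Lemma~\ref{l-form}.

Let $\phi\in\QQ_n\cap\HH_\nu$ lie outside $B_\nu$. Relation
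\eqref{eq-cross} reads $uv=q_{rs}vu$ with
$q_{rs}=(1+c_{rs})/(1-c_{rs})\in\C^*$. So $A_\phi$ is the tensor product of
the algebras of the blocks, twisted by a bicharacter of the
$\mathbb Z^m$-grading. In particular, its Hilbert series is the product of
theirs. The blocks of dimension three are covered by $a)$, with
$(\alpha,\beta,\gamma)=(a-1,a+1,b)$. Since $\phi\in\QQ_n$,
Lemma~\ref{l-cubic} now shows that every block of dimension four satisfies
\eqref{eq-skl}.

Consider such a block. If some $a_i$ vanishes, it is a skew polynomial
algebra with nonzero parameters, by Lemma~\ref{l-toric} and cyclic
symmetry. Otherwise, note that the three characters $t_0t_i/t_jt_k$ of the
diagonal torus are independent. We may therefore rescale the generators so
as to obtain the relations in $b)$, with $\alpha_i=a_i^2$.

Thus all blocks are regular. Regularity is preserved by tensor products,
and by twisting with a bicharacter, which induces an equivalence of the
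categories of $\mathbb Z^m$-graded modules. If at most one block has
dimension greater than one, then $A_\phi$ is obtained from the algebra of
one block by Ore extensions along automorphisms. Hence it is a noetherian
domain.
\end{proof}

\section{Degeneration to closed orbits}\label{s-degen}
Throughout this Section, $n$ is arbitrary.

\subsection{Lifting from the closed orbit}

\begin{Prop}\label{p-lift}
Let $\phi\in\QQ_n$, and let $\psi$ belong to the closed orbit in
$\overline{G\phi}$. If $\psi$ is regular, so is $\phi$. If in addition
$A_\psi$ is a noetherian domain, so is $A_\phi$.
\end{Prop}
\begin{proof}
By Theorem~\ref{t-git}, we may assume that
$\psi=\lim_{t\to0}\lambda(t)\phi$. Then $\lambda(t)\phi$ is a polynomial
arc in $\QQ_n$. Let $\mathcal A$ be its algebra over $\C[\![t]\!]$. The
special fibre is $A_\psi$, and the generic fibre is isomorphic to
$A_\phi\otimes\C(\!(t)\!)$. By Theorem~\ref{t-drinfeld}, $\mathcal A$ is
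free in each degree. Hence $A_\phi$ and $A_\psi$ have the same Hilbert
series.

In each internal degree, the normalized bar complex of $\mathcal A$ is a
bounded complex of free modules of finite rank. The homology of its generic
fibre is no larger than that of its special fibre, so $A_\phi$ is Koszul.
Consequently, both fibres of the quadratic dual $\mathcal A^!$ have
dimension $\binom nm$ in degree $m$, and $\mathcal A^!$ is free. Its
multiplication pairing into degree $n$ is perfect modulo $t$, hence
perfect. Thus $A_\phi^!$ is Frobenius, and $\phi$ is regular.

Multiplying $\lambda$ by a scalar subgroup, we may find a basis with
$\lambda(t)x_l=t^{-w_l}x_l$ and all $w_l>0$. Filter $A_\phi$ by giving
$x_l$ the weight $w_l$. The existence of the limit means that $\phi$ does
not increase weights, and $\psi$ is the part of $\phi$ that preserves them.
We obtain a surjection $A_\psi\to\mathrm{gr}\,A_\phi$, which is bijective
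by the equality of Hilbert series. An algebra with an exhaustive
nonnegative filtration is a noetherian domain if its associated graded
algebra is one.
\end{proof}

\begin{Lem}\label{l-norm}
For every $\phi\in\HH$, the closed orbit in $\overline{G\phi}$ contains a
point of norm at most $\|\phi\|$.
\end{Lem}
\begin{proof}
Take $\lambda$ as in Theorem~\ref{t-git}. Applying the Gram--Schmidt
process to the flag of $P(\lambda)$, we find $g\in P(\lambda)$ such that
$\lambda'=g\lambda g^{-1}$ maps the unit circle into $U$. The identity
\[
\lambda'(t)\phi=g\,\big(\lambda(t)g^{-1}\lambda(t)^{-1}\big)\,\lambda(t)\phi
\]
shows that $\lambda'(t)\phi$ also has a limit in the closed orbit. This
limit is the constant term of a polynomial in $t$, so it is the mean of
$\lambda'(t)\phi$ over $|t|=1$. All the elements being averaged have norm
$\|\phi\|$.
\end{proof}

\subsection{The varieties $Z_\nu$}
The closedness assertions below are special cases of results of Luna
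\cite{Lu}. We give a proof that also controls the norm.

\begin{Lem}\label{l-minimal}
Let $\psi\in\HH_\nu$, and let $N$ be a $U$-invariant norm on $\HH$. Then
$N(g\psi)\geq N(\psi)$ for all $g\in G$. In particular, $G\psi$ is closed.
\end{Lem}
\begin{proof}
Consider the function $f(Ug)=N(g\psi)$ on the symmetric space
$U\backslash G$, which is complete, simply connected and of nonpositive
curvature. Its geodesics are the curves $s\mapsto Ue^{s\xi}g$, with $\xi$
Hermitian. The function $z\mapsto N(e^{z\xi}g\psi)$ is subharmonic on $\C$
and depends only on $\mathrm{Re}\,z$. Hence $f$ is convex along geodesics.

The compact group $H_\nu\cap U$ acts by right translations, which are
isometries preserving $f$. Every nonempty sublevel set of $f$ is closed,
convex and stable, so it contains a fixed point $Ug$ by Cartan's fixed
point theorem. At such a point $g^*g$ commutes with $H_\nu\cap U$. The
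blocks are irreducible and pairwise non-isomorphic representations of this
group, so $g^*g$ is a positive scalar on each block. Then
$(g^*g)^{1/2}\in H_\nu$, and $f(Ug)=N(\psi)$. This proves the inequality.
The last claim follows from Theorem~\ref{t-git}, $ii)$.
\end{proof}

\begin{Lem}\label{l-finite}
The morphism $p\colon\HH_\nu\to\HH/\!\!/G$ is finite, and $0$ is the only
point of $\HH_\nu$ over $p(0)$. Moreover $Z_\nu=p^{-1}(p(\HH_\nu))$. Thus
$Z_\nu$ is the zero set of the invariant polynomials that vanish on
$\HH_\nu$.
\end{Lem}
\begin{proof}
The only closed orbit over $p(0)$ is $\{0\}$. By Lemma~\ref{l-minimal}, the
homogeneous invariants of positive degree have therefore no common zero on
$\HH_\nu$ except $0$. The graded Nakayama Lemma shows that $\C[\HH_\nu]$ is
finite over $\C[\HH]^G$. In particular, $p(\HH_\nu)$ is closed. Finally, a
point $\psi$ with closed orbit lies in $\overline{G\phi}$ if and only if
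$p(\psi)=p(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-all}]
By Lemma~\ref{l-finite}, $Z_\nu$ is closed, and $p(B_\nu)$ is a closed set
that does not contain $p(0)$. Choose an invariant polynomial $F_\nu$ that
vanishes on $B_\nu$ and satisfies $F_\nu(0)=1$.

Let $\phi\in\QQ_n\cap Z_\nu$, and choose
$\psi\in\overline{G\phi}\cap\HH_\nu$. Then $\psi\in\QQ_n$, and its orbit is
closed. We have $F_\nu(\psi)=F_\nu(\phi)$, while Lemmas~\ref{l-norm}
and~\ref{l-minimal} give $\|\psi\|\leq\|\phi\|$. Under either hypothesis of
the Theorem, it follows that $\psi\notin B_\nu$. We conclude by
Propositions~\ref{p-standard} and~\ref{p-lift}.
\end{proof}

\section{Quadratic Poisson structures in four variables}\label{s-poisson}
In this Section $n=4$, and $Z=Z_{(1,1,1,1)}\cup Z_{(3,1)}\cup Z_{(4)}$.
This is a closed cone in $\HH$, and a union of fibres of $p$.

\subsection{The unimodular case}
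Let $E$ be the Euler vector field and $\vol$ a constant volume form. A
quadratic Poisson structure is \emph{unimodular} if its divergence
vanishes. Such structures are exactly the brackets
\[
\{f,g\}=\frac{\mathrm df\wedge\mathrm dg\wedge\mathrm d\alpha}{\vol},
\]
where $\alpha$ is a $1$-form with homogeneous cubic coefficients such that
$\iota_E\alpha=0$ and $\alpha\wedge\mathrm d\alpha=0$. We use the following
classification, due to Cerveau and Lins Neto \cite{CLN}. For its form in
terms of Poisson structures, which allows zeros in codimension one, see
\cite{LPT} and \cite{Py}.

\begin{Thm}\label{t-cln}
The variety of unimodular quadratic Poisson structures on $\C^4$ has six
irreducible components. They are the closures of the sets obtained, by
linear changes of coordinates and multiplication by scalars, from the
following families of forms $\alpha$:
\begin{itemize}
\item[$1)$] $x_0x_1x_2x_3\sum_l\mu_l\,\mathrm dx_l/x_l$, with
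$\sum\mu_l=0$;
\item[$2)$] $x_0x_1q\,(\mu_0\,\mathrm dx_0/x_0+\mu_1\,\mathrm dx_1/x_1
+\mu_2\,\mathrm dq/q)$, with $q$ a quadratic form and
$\mu_0+\mu_1+2\mu_2=0$;
\item[$3)$] $3f\,\mathrm dx_0-x_0\,\mathrm df$, with $f$ a cubic form;
\item[$4)$] $q_1\,\mathrm dq_2-q_2\,\mathrm dq_1$, with $q_1$, $q_2$
quadratic forms;
\item[$5)$] forms with $\iota_E\alpha=0$ that involve neither $x_0$ nor
$\mathrm dx_0$;
\item[$6)$] $\iota_E\iota_X\iota_Y\vol$, where $X$, $Y$, with $[X,Y]=Y$,
span a Borel subalgebra of $\mathfrak{sl}_2$ acting on binary cubics.
\end{itemize}
\end{Thm}

\begin{Lem}\label{l-unimodular}
Every unimodular element of $\PP_4$ lies in $Z$.
\end{Lem}
\begin{proof}
As $Z$ is a closed $G$-stable cone, it suffices to consider a general
member of each family. Those of family $1)$ are toric.

In family $2)$, replace $x_0,x_1$ by $tx_0,tx_1$. The resulting factors
$t^2$ in $\alpha$ and in $\vol$ cancel, so the effect on the bracket is to
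replace $q$ by $q(tx_0,tx_1,x_2,x_3)$. For general $q$, the limit at $t=0$
is a product of two independent linear forms in $x_2,x_3$. The limiting
bracket belongs to family $1)$.

In family $3)$, replace $x_0$ by $tx_0$. In the same way, the bracket tends
to the one defined by $f(0,x_1,x_2,x_3)$. For general $f$ this is a smooth
cubic, which we may put in Hesse form. The limiting bracket has $x_0$ as a
Casimir function, and on $x_1,x_2,x_3$ it is a multiple of the Jacobian
bracket of the cubic. It lies in $\HH_{(3,1)}$.

In family $4)$, a general pair can be written as $q_1=\sum x_l^2$ and
$q_2=\sum\mu_lx_l^2$, with distinct $\mu_l$. The bracket then has the form
\[
\{x_0,x_i\}=b_i\,x_jx_k,\qquad\{x_j,x_k\}=b_i'\,x_0x_i,\qquad b_ib_i'\neq0.
\]
Rescaling the coordinates multiplies $b_i/b_i'$ by $(t_0t_i/t_jt_k)^2$.
These characters are independent, so we can arrange that $b_i=b_i'$. The
bracket then lies in $\HH_{(4)}$.

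In family $5)$, rescaling $x_0$ fixes $\alpha$ and rescales $\vol$. In
family $6)$, the flow of $X$ fixes $E$, $X$ and $\vol$, and rescales $Y$.
In both cases $0$ lies in the closure of the orbit.
\end{proof}

\subsection{The general case}
Every quadratic bivector field is uniquely a sum $\pi=\pi_0+E\wedge w$,
where $\pi_0$ has zero divergence and $w$ is a traceless linear vector
field. This decomposition is linear and $G$-equivariant. If $\pi$ is
Poisson, then $\pi_0$ is Poisson and is invariant under $w$; see \cite{LX}.
We regard $w$ as an element of the Lie algebra of $G_{\pi_0}$.

\begin{Prop}\label{p-poisson}
We have $\PP_4\subset Z$.
\end{Prop}
\begin{proof}
Since $\PP_4$ is closed and $G$-stable, we may assume that
$\pi=\pi_0+E\wedge w$ has closed orbit. Apply Theorem~\ref{t-git}, $i)$, to
$\pi_0$. As $P(\lambda)$ contains $G_{\pi_0}$, the field $\lambda(t)w$ has
a limit. Hence so does $\lambda(t)\pi$, and its limit lies in $G\pi$.
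Taking the divergence-free parts, we see that $G\pi_0$ is closed.

It follows that $G_{\pi_0}$ is reductive, by Matsushima's criterion. The
semisimple part of $w$ is then in the closure of the adjoint
$G_{\pi_0}$-orbit of $w$. As $G\pi$ is closed, we may assume that $w$ is
semisimple. By Lemma~\ref{l-unimodular}, we may also assume that
$\pi_0\in\HH_\nu$ for one of the three partitions.

Suppose first that $\pi_0$ is toric. Then the maximal tori of $G_{\pi_0}$
are maximal tori of $G$. One of them contains $w$ in its Lie algebra, and
this torus fixes $\pi$. So $\pi$ is toric.

Suppose next that $\pi_0\in\HH_{(3,1)}$ is not toric. The Hamiltonian
vector field of $x_0$ has zero divergence, which forces the coefficient in
\eqref{eq-cross} to vanish. Thus $x_0$ is a Casimir function, and
\[
\{x_i,x_j\}=\partial f/\partial x_k,\qquad
f=2a\,x_1x_2x_3+\tfrac b3(x_1^3+x_2^3+x_3^3).
\]
A nonzero singular cubic of this form is a product of three independent
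linear forms. As $\pi_0$ is not toric, $f$ is smooth. Now $\C x_0$ is the
space of linear Casimir functions, and $V'=\langle x_1,x_2,x_3\rangle$ is
the smallest subspace such that $\Sym^2V'$ contains the image of $\pi_0$.
So $G_{\pi_0}$ preserves both, and it preserves $f$ up to a scalar. A
smooth plane cubic has finitely many projective automorphisms. Hence $w$ is
a scalar on each block, and $\pi\in\HH_{(3,1)}$.

Suppose finally that $\pi_0\in\HH_{(4)}$ is not toric. We have
$\{x_i,\{x_j,x_k\}\}=-4a_i^2x_1x_2x_3$, so the Jacobi identity gives
$\sum a_i^2=0$. By Lemma~\ref{l-toric}, no $a_i$ vanishes. The zero set of
$\pi_0$ is therefore the union of the four coordinate axes, and $w$ is
diagonal. Its eigenvalues satisfy $w_0+w_i=w_j+w_k$ for $i=1,2,3$, so they
are all equal. Since $w$ is traceless, $w=0$ and $\pi\in\HH_{(4)}$.
\end{proof}

\section{Deformation quantization and closed orbits}\label{s-quant}

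\subsection{The quantization map}
Let $n$ be arbitrary again. The next statement is the graded form of
Kontsevich's classification of star products; compare \cite{K2,Py}. We
recall its derivation in order to exhibit the equivariance.

\begin{Prop}\label{p-kontsevich}
There is a formal series $\Phi=\sum_{m\geq1}\Phi_m$, where
$\Phi_m\colon\HH\to\HH$ is a $G$-equivariant homogeneous polynomial map of
degree $m$, with the following property. For every arc
$\phi\in\hbar\HH[\![\hbar]\!]$ in $\QQ_n$, there are an arc
$\pi\in\hbar\HH[\![\hbar]\!]$ in $\PP_n$ and an element
$g\in G(\C[\![\hbar]\!])$ such that $\phi=g\,\Phi(\pi)$.
\end{Prop}
\begin{proof}
Kontsevich's $L_\infty$-morphism \cite{K1}, from polyvector fields on $V^*$
to Hochschild cochains of $\Sym(V)$, is built from contractions of tensors
and is $G$-equivariant. In particular, it restricts to the subalgebras of
weight zero for the grading of $\Sym(V)$. The restriction is a
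quasi-isomorphism by the graded Hochschild--Kostant--Rosenberg theorem. The
bivector fields of weight zero are the elements of $\HH$. Hence every flat
graded deformation of $\Sym(V)$ over $\C[\![\hbar]\!]$ is isomorphic, as a
graded algebra, to the star product of an arc $\pi$ in $\PP_n$ with
$\pi(0)=0$. By Theorem~\ref{t-drinfeld}, this applies to $A_\phi$.

On linear forms, the star product is a map
$m_\pi\colon V\otimes V\to\Sym^2V$. Kontsevich's formula expresses it as a
formal series of equivariant polynomials in $\pi$, defined on all of $\HH$,
and its constant term is symmetrization. The restriction of $m_\pi$ to
$\Sym^2V$ is thus invertible as a formal series, and we set
\[
\Phi(\pi)=\big(m_\pi|_{\Sym^2V}\big)^{-1}\circ m_\pi|_{\wedge^2V}.
\]
The kernel of $m_\pi$ consists of the tensors $\omega-\Phi(\pi)\omega$. The
degree one part $g$ of the isomorphism with $A_\phi$ carries this kernel to
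the relations of $A_\phi$, so that $\phi=g\,\Phi(\pi)$.
\end{proof}

\begin{Lem}\label{l-transfer}
If an arc $\pi\in\hbar\HH[\![\hbar]\!]$ lies in $Z_\nu$, then so does
$\Phi(\pi)$.
\end{Lem}
\begin{proof}
By Lemma~\ref{l-finite}, the arc $p(\pi)$ lies in the image of the finite
morphism $p|_{\HH_\nu}$. Its generic point lifts to $\HH_\nu$ over a finite
extension $\C(\!(t)\!)$ of $\C(\!(\hbar)\!)$, where $t^e=\hbar$. By
finiteness, the lift $\pi'$ has coefficients in $\C[\![t]\!]$. The point
$\pi'(0)$ lies over $p(0)$, so $\pi'(0)=0$. Thus $\Phi(\pi')$ is defined,
and it lies in $\HH_\nu$ by equivariance.

Let $f$ be an invariant polynomial that vanishes on $\HH_\nu$. Each
homogeneous term of the formal series $f\circ\Phi$ is an invariant
polynomial, and so takes the same value on $\pi$ and on $\pi'$. Summing
these terms in the $t$-adic topology gives
$f(\Phi(\pi))=f(\Phi(\pi'))=0$. By Lemma~\ref{l-finite}, such polynomials
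$f$ define $Z_\nu$.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{t-cover}]
Let $Z$ be as in Section~\ref{s-poisson}. Suppose that an irreducible
component $W$ of $\QQ_4$ contains $0$ and is not contained in $Z$. Choose
an irreducible curve in $W$ through $0$ and through a point outside $Z$.
Complete its normalization at a point over $0$. Since $Z$ is closed, we get
an arc $\phi\in\hbar\HH[\![\hbar]\!]$ that lies in $\QQ_4$ and does not lie
in $Z$.

Write $\phi=g\,\Phi(\pi)$ as in Proposition~\ref{p-kontsevich}. By
Proposition~\ref{p-poisson}, and because $\C[\![\hbar]\!]$ is a domain, the
arc $\pi$ lies in one of the three closed sets $Z_\nu$. By
Lemma~\ref{l-transfer}, so does $\Phi(\pi)$. As $Z_\nu$ is defined by
invariant polynomials, $\phi$ lies in $Z_\nu$ as well. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Each of the partitions $(1,1,1,1)$, $(3,1)$ and $(4)$ has at most one part
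greater than $1$. So $i)$ follows from Theorems~\ref{t-cover}
and~\ref{t-all}. For $ii)$, remove from $\QQ_4$ the zero set of
$F_{(1,1,1,1)}F_{(3,1)}F_{(4)}$ and the finitely many components that do
not contain $0$. What remains is a Zariski open neighbourhood of $0$
contained in $\QQ_4^\circ$, and the same two Theorems apply to each of its
points.
\end{proof}

\end{document}
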